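# On the diameter of graph associahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skeleton of the graph associahedron of a connected graph $G$ is the rotation graph of the search trees on $G$. Its diameter is at most twice the smallest total depth of a search tree on $G$. We prove a converse for all graphs. Apart from an additive term of order $n\log n$, which is necessary, the two quantities agree within a factor $(\log\log n)^{O(1)}$. The proof generalizes the alternation number of a search tree to separators of any size, and sums the resulting bounds over all scales of the graph.

## 1. Introduction

How many rotations are needed to turn one binary search tree into another? Sleator, Tarjan and Thurston [STT] showed that the worst case is linear, and Pournin [P] found it exactly for all but the smallest sizes. This number is the diameter of the associahedron. Carr and Devadoss [CD] attached a similar polytope to every connected graph, with the associahedron corresponding to a path. Manneville and Pilaud [MP] showed that its diameter lies between the number of edges and $\binom n2$.

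Several families have since been treated. Cardinal, Langerman and Pérez-Lantero [CLP] obtained $\Theta(n\log n)$ for complete binary trees, and Berendsohn [B] settled caterpillars. Cardinal, Pournin and Valencia-Pabon [CPV] settled trivially perfect graphs and gave bounds in terms of tree-depth and treewidth. Most of these upper bounds route both trees through one shallow search tree. Can a different strategy ever do much better?

We show that it cannot, on any graph, apart from the saving of order $n\log n$ that already occurs on paths.

Section 2 contains the definitions, Section 3 the statement and a consequence, and Section 4 the proof.

## 2. Definitions

### 2.1. Search trees

Graphs are finite and simple, $G=(V,E)$ is connected with $n$ vertices, and logarithms are binary. We write $N(B)$ for the set of vertices outside $B$ with a neighbor in $B$, and $N[B]=B\cup N(B)$.

A *search tree* on $G$ consists of a root $r$ whose subtrees are search trees on the components of $G-r$. The *depth* of a vertex is its number of ancestors, itself included. The *search cost* $\operatorname{sc}(G)$ is the minimum, over all search trees, of the sum of the depths. This sum is also the sum of the sizes of all subtrees.

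### 2.2. Related structures

The vertex sets of the subtrees of a search tree form a maximal tubing [CD]. Search cost is the average-case counterpart of tree-depth and was studied by Høgemo et al. [H]. It is a vertex analogue of Dasgupta's clustering objective, and our decomposition is in the spirit of the analysis of recursive sparse cuts by Charikar and Chatziafratis [CC].

Our potential functions descend from Wilber's bounds [W] and from the alternation number of [CLP]. The idea of treating pendant vertices as accesses is Berendsohn's [B]. The rank function below is essentially the matroid of a tangle, due to Robertson and Seymour [RS].

### 2.3. Rotations

Let $v$ be a child of $u$. The *rotation* on $u,v$ makes $v$ the root of the former subtree of $u$, and leaves the vertex sets of the subtrees at all other vertices unchanged. We denote by $\delta(G)$ the diameter of the rotation graph, which is the skeleton of the graph associahedron of $G$.

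## 3. Diameter of graph associahedra

The upper bound follows the argument of [CLP, CPV].

**Lemma 1.** $\delta(G)\le 2\operatorname{sc}(G)$.

*Proof.* Fix an optimal tree. From any other tree, rotate its root to the top and recurse. Each vertex costs fewer rotations than the size of its subtree in the optimal tree. ∎

**Theorem 1.** *There is an absolute constant $C$ such that every connected graph $G$ on $n\ge16$ vertices satisfies*
$$\frac{\operatorname{sc}(G)}{(\log\log n)^{C}}-n\log n\ \le\ \delta(G)\ \le\ 2\operatorname{sc}(G).$$

A path has linear diameter and search cost $\Theta(n\log n)$, so the additive term cannot be dropped. We do not know whether the factor $(\log\log n)^C$ can be replaced by a constant.

For treewidth or pathwidth $k$, the worst-case diameter was known to lie between $\Omega(kn)$ and $O(kn\log n)$ [CPV]. The upper bound is nearly tight.

**Corollary 1.** *For $1\le k\le\sqrt n$, some graph of pathwidth at most $k$ has $\delta(G)\ge kn\log n/(\log\log n)^{O(1)}$.*

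*Proof.* Take the $k$th power of a path. In any search tree, the vertices with more than $t$ descendants form a set whose removal leaves components of size at most $t$. Such a set has at least $k(n-t)/(t+k)$ vertices. Summing over $t$ gives $\operatorname{sc}(G)=\Omega(kn\log n)$. Theorem 1 applies unless $k\le(\log\log n)^{O(1)}$, in which case caterpillars suffice [B]. ∎

## 4. Proof

We construct an ordering of $V$ whose search tree is far from that of the reverse ordering. Many small potential functions, called *tests*, each certify the cost of one piece of $G$. Two things must be arranged. The vertices placed on top must not be needed to hold the pieces together, and no rotation may be charged to more than a few tests.

### 4.1. Preliminaries

**Orderings.** An ordering of $V$, read from top to bottom, defines a search tree: the first vertex is the root, and we recurse on the components. A swap of consecutive vertices $u,v$ is *effective* if they are connected in $G$ minus the vertices above them.

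**Lemma 2.** *If the trees of two orderings are at rotation distance $d$, then the orderings are related by a sequence of swaps of which at most $d$ are effective.*

*Proof.* The orderings defining a tree are its linear extensions. They are connected by swaps of incomparable vertices, which are not effective. A rotation is one swap in a linear extension in which the two vertices are consecutive. ∎

**Anchors.** In a graph $H$, an *anchor of order $q$* is a pair $(U,W)$ of vertex sets, $W\neq\emptyset$, with the following property. Whenever $|S|\le3q$, some component of $H[U]-S$ contains at least $3/4$ of $W$. We call it the *big* component. In particular $q\le|W|/12$.

A set $B\subseteq U$ is *major* if it contains more than half of $W$. A major set with $N(B)\subseteq S$ contains the big component. Define
$$\rho(Z)=\min\bigl(q,\ \min\{|N(B)|: B\subseteq U\setminus Z\text{ major}\}\bigr).$$
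We use the submodularity of $|N(\cdot)|$ and the inclusion
$$N(B\setminus N[B'])\subseteq (N(B)\setminus B')\cup(N(B')\cap B).\tag{1}$$
The inclusion gives $|N(B\setminus N[B'])|+|N(B'\setminus N[B])|\le|N(B)|+|N(B')|$.

**Lemma 3.** *If $\rho(Z)<q$, there is a unique minimal optimal set $B(Z)$, and it is connected. Put $B(Z)=\emptyset$ otherwise. Then $B(Z)$ decreases as $Z$ grows, and $\rho(Z+u)-\rho(Z)$ is $1$ if $u\in B(Z)$ and $0$ otherwise.*

*Proof.* Let $B,B'$ be optimal for $Z\subseteq Z'$. Both contain the big component left by $N(B)\cup N(B')$, so $B\cap B'$ is major. By submodularity it is optimal for $Z'$. This gives uniqueness and monotonicity. The big component left by $N(B)$ is optimal, which gives connectivity. Finally, $\rho$ increases exactly when no optimal set avoids $u$, and the big component left by $N(B)+u$ bounds the increase by one. ∎

When $U=V(H)$, call $T$ *free* if $\rho(T)=|T|$. Subsets of free sets are free, and $W$ contains free sets of every size up to $q$. After deleting $S$, the big component misses at most $|S|$ vertices of a free set. By Menger's theorem, two free sets of equal size are joined by a *linkage*, that is, by disjoint paths.

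**Lemma 4.** (a) *Let $B=B(Z)$ and $B'=B'(Z)$ come from anchors $(U,W)$ and $(U,W')$, with both ranks smaller than both orders. Then $B,B'$ are nested, or disjoint and nonadjacent.*

(b) *If $T$ is free for the anchor $(B,W)$ in $H[B]$ and $|T|=|N(B)|$, then $H[N[B]]$ contains a linkage from $N(B)$ to $T$.*

*Proof.* (a) Delete $N(B)\cup N(B')$. If the big component for $W$ lies in $B'$, submodularity makes $B\cap B'$ optimal for $W$, so $B\subseteq B'$. The case of $W'$ is symmetric. Otherwise $B\setminus N[B']$ and $B'\setminus N[B]$ are major. They are then optimal by (1), and minimality concludes.

(b) A smaller separator would leave a big component that meets $T$ and has fewer than $|N(B)|$ neighbors. ∎

**Lemma 5.** *Let $(U,W)$ and $(U',W')$ be anchors of orders $q,q'$ in one graph. Suppose $U'\subseteq U\setminus W$ and $|N(U')|\le\beta<q'$. For every $Z$, one of the following holds:*

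1. *$\rho'(Z)\le2\beta$ and $B'(Z)\subseteq B(Z)$;*
2. *$B(Z)\cap B'(Z')=\emptyset$ for every $Z'$.*

*Proof.* Assume $B=B(Z)\neq\emptyset$. We first show $|N(B)\cap U'|\le\beta$. This is clear if $\beta\ge q$. Otherwise $B\setminus N[U']$ is major, and the bound follows from (1) and the optimality of $B$.

Let $C$ be the big component of $U'-N(B)$. If $C\subseteq B$, then $B\cap U'$ is major for $W'$ and has at most $2\beta$ neighbors. Submodularity gives $B'(Z)\subseteq B$, as in Lemma 4.

Otherwise, let $B'=B'(Z')\ne\emptyset$. The set $B'\setminus N[B]$ is major, so (1) gives $|N(B')\cap B|\le|N(B)\cap B'|<q$. Hence $B\setminus N[B']$ retains all but $q$ of the vertices of $W$ in $B$, and is major. By (1) it is optimal, so it equals $B$. ∎

**Flows.** All flows are single-commodity. The *load* of a flow is the largest amount that passes through, starts at or ends at a vertex. A set $T$ is *$c$-linked* if every balanced demand on $T$ with entries in $[-1,1]$ can be routed with load $c$. Free sets are $1$-linked. We freely use the integrality of minimum-cost flows.

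For $\phi\le1$, a connected set $X$ is a *$\phi$-expander* if $|N(U)\cap X|\ge\phi|U|$ for all $U\subseteq X$ with $|U|\le|X|/2$. We write $k(X)=\phi|X|$.

**Lemma 6.** *Let $X$ be a $\phi$-expander.*

(a) *Deleting a set $S$ with $|S|\le k(X)/8$ leaves a component that misses at most $2|S|/\phi$ vertices. Thus $(X,X)$ is an anchor of order $\lfloor k(X)/24\rfloor$ in $G[X]$.*

(b) *Balanced demands with entries in $[-\phi,\phi]$ can be routed with load $O(1)$. So can $|T|$ units from the uniform distribution on $X$ to that on a free set $T$.*

*Proof.* (a) A union of components of size at most $|X|/2$ has size at most $|S|/\phi$. If no component exceeded $|X|/2$, some such union would have size at least $|X|/4$, which is impossible.

(b) Check the cut conditions, using expansion for the first statement, and (a) with freeness for the second. ∎

**Lemma 7.** *A demand that can be routed with integer load $c$ has such a routing with the following property. For every vertex set $U$, the support has $O(c|N(U)|+t)$ edges leaving $U$. Here $N(U)$ is taken in the support, and $t$ counts the vertices of $U$ with nonzero demand.*

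*Proof.* Split each vertex into an entry node and an exit node, and minimize the number of arcs with nonintegral flow. These arcs form a forest. Each neighbor of $U$ meets at most $2c$ arcs with positive integral flow. Now consider the components of the forest inside $U$. One with a single leaving arc contains a nonzero demand. The others have at most $4|N(U)|$ leaving arcs in total, by acyclicity. ∎

We also use two published results.

* **Cut-matching** [KRV]. On a set of even size at most $n$, one can choose $O(\log^2n)$ bisections in succession so that, whichever perfect matching is returned across each, the union of the matchings has edge expansion at least $1/2$.
* **Confluent flows** [CK]. If supplies at the nodes of a digraph can be routed to a set of sinks with load $c$, then a third of the total supply can be routed with load $c$ along disjoint trees rooted at the sinks.

### 4.2. Tests

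Consider *tokens*, linearly ordered by age, some of which are called *accesses*. In an arrangement of the tokens from top to bottom, an *inversion* is a pair $(a,y)$ in which an access $a$ lies above an older token $y$. Let $Z(a,y)$ be the set of tokens above $y$ that are older than $a$. For set functions $f,g$, write $\partial_uf(Z)=f(Z+u)-f(Z)$ and define
$$\Psi=\sum_{\text{inversions }(a,y)}\partial_af(Z(a,y))\;\partial_yg(Z(a,y)).$$

Swap consecutive tokens $u,v$, and let $Z_a$ be the set of tokens above both that are older than $a$. If the newer of $u,v$ is an access, one term appears or disappears. We call it the *direct* term. Each access $a$ that lies above both and is newer than both contributes, up to sign,
$$D_a=p_a(v)\,\partial_ug(Z_a+v)-p_a(u)\,\partial_vg(Z_a+u),\qquad p_a(y)=\partial_yf(Z_a)-\partial_yf(Z_a+a).$$
To see this, substitute $\partial_af(Z_a+y)=\partial_af(Z_a)-p_a(y)$ in the two affected terms. No other term changes.

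Each token will have a *location* in a graph $K$, and we apply $\rho$ and $B$ to tokens through their locations. There are two kinds of tests.

* A *single test* uses an anchor $(U,W)$ of order $q\ge6\beta$ with $|N(U)|\le\beta$, where $\beta\ge2$. We take $f=\rho$ and $g=\max(0,\rho-3\beta)$.
* A *double test* uses anchors of order $q$ in two disjoint subgraphs, such that nonempty sets $B_1(Z)$ and $B_2(Z)$ are always adjacent. We take $g=\rho_1$ and $f=\rho_2$.

**Lemma 8.** *A swap changes a test by at most two.*

*For a single test, a nonzero term requires $u,v\in B(Z_a)$ and $\rho(Z_a)\ge3\beta-1$. Moreover, $D_a\ne0$ requires that exactly one of $u,v$ lies in $B(Z_a+a)$.*

*For a double test, a nonzero term requires one of $u,v$ to lie in $B_1(Z_a)$ and the other in $B_2(Z_a)$.*

*Proof.* By Lemma 3, $p_a(y)$ indicates that $y\in B(Z_a)\setminus B(Z_a+a)$, for the anchor defining $f$. The sets $Z_a$ increase with $a$, so this happens for at most one $a$. This proves the assertions for double tests.

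For a single test, suppose one product in $D_a$ is nonzero. Then $\rho(Z_a+u+v)=\rho(Z_a)+2$ and both increments of $g$ equal one. Hence $D_a=p_a(v)-p_a(u)$. Once this is nonzero, one of $u,v$ has left $B$ for good. ∎

**Lemma 9.** *Let the accesses lie on top, newest first, with their locations in uniformly random order. Suppose that every nonempty set $B(Z)$ of the test contains more than $w/2$ accesses, where $w\ge16q$. Then $\mathbb E\Psi\ge qw/64$ for a single test. For a double test whose subgraphs contain $t$ accesses, $\mathbb E\Psi\ge qw^2/(8t)$.*

*Proof.* For a double test, consider two of these $t$ accesses at distance at most $q$ in their order. There are at least $qt/2$ such pairs. Given the accesses between them, both ranks are below $q$. The pair therefore contributes with probability at least $w^2/(4t^2)$.

For a single test, list all $t$ accesses by age. Fix a position $p\le t/2$ and a rank $j\in[3\beta,q)$. Reveal the accesses after $p$ one at a time. Until the rank reaches $q$, each raises it with probability at least $w/(2t)$. Comparison with a binomial variable shows that rank $j$ is reached within $t/4$ steps with probability at least $1/2$.

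At that moment, the access at position $p$ lies in $B$ with probability at least $w/(2t)$. Given this, one of the next $\lfloor t/4\rfloor$ accesses lies in $B$ with probability at least $1/2$. The first such access forms a contributing inversion with position $p$. Summing over $p$ and $j$ gives the bound. ∎

### 4.3. Decomposition

We may assume that $n$ is large. Put
$$\nu=\lfloor\log n\rfloor+1,\qquad \ell=\lceil\log\nu\rceil,\qquad \Lambda=2^{20\ell},\qquad m=200\ell .$$
We use parameters $a_1,\dots,a_7$. Each is a power of four bounded by a fixed power of $\ell$, and each exceeds all the polynomials in $\ell$ and the earlier parameters that occur below. We write $r=a_6$.

Start with the single *part* $V$ and run stages $j=0,\dots,\nu-1$, with $\phi_j=2^j/n$. While a part is not a $\phi_j$-expander, take a violating set $U$, remove its neighbors in the part, and replace the part by the resulting components.

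The parts present at the end of a stage are the *pieces* of that stage. A piece remembers its stage and its value of $\phi$. The *ancestors* of a part are the vertices removed from the parts strictly containing it. They include all its neighbors.

Let $h(v)$ be the sum of $k(X)$ over the pieces containing $v$. Define $h(Y)$ likewise for a piece $Y$, summing up to its own stage. Put
$$\Phi=\sum_vh(v)=\sum_Xk(X)|X|.$$
A cut at stage $j$ removes at most $\phi_j$ times the resulting decrease in size. Hence the number of ancestors of $Y$ removed from parts of size at most $z$ is at most
$$2\sum_{X\supseteq Y}\phi(X)\min(|X|,z),\tag{2}$$
the sum again going up to the stage of $Y$. Eliminating vertices in order of removal gives $v$ depth at most $2h(v)$, so $\operatorname{sc}(G)\le2\Phi$. We may assume $\Phi\ge16a_7\nu n$, and it suffices to prove $\delta(G)\ge\Phi/\ell^{O(1)}$.

A piece $Y$ has *class* $\kappa$, a power of two, if $\kappa\le k(Y)<2\kappa$. Its *scale* is $s=\kappa/\phi(Y)$, so that $s\le|Y|<2s$. Its *value* is $\kappa|Y|$. It is *clean* if (2) with $z=\Lambda s$ is at most $2a_1\kappa$. A family of pieces is *negligible* if its total value is $O(\Phi/\nu^3)$.

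**Claim 1 (Towers).** *There are an integer $L$ and a set of classes $\kappa\ge a_7$, any two differing by a factor at least $\Lambda^{10}$, with the following data.*

* *Each class has a family of clean pieces, its* tower, *with $h(Y)\le8\nu\kappa$ and with stages in one residue class modulo $m$. The* level *of a tower piece is the number of pieces of that tower containing it.*
* *Each class has a set $W_\kappa$, covered by its pieces of level $L$, whose vertices satisfy $h(v)\le8\nu\kappa$.*

*Moreover, $\Phi_0=\sum_\kappa\kappa|W_\kappa|$ satisfies $L\Phi_0\ge\Phi/a_1$.*

*Proof.* View $\Phi$ as a sum of $k(Y)$ over pairs $v\in Y$. Discard the pairs with $k(Y)<\max(h(v)/(4\nu),2a_7)$. This loses at most $3\Phi/8$ and leaves $O(\ell)$ classes for each $v$.

Within one class, the pieces containing $v$ have distinct scales, so the sum of (2) over them is $O(\ell)h(v)$. Discarding the unclean pieces therefore loses only $O(\ell^2)\Phi/a_1$.

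Choose the best residues modulo $m$ for the stage and for $\log\kappa$. Each vertex now has at most one class. Finally, choose the best range $[L,2L)$ for the number of remaining pairs at a vertex. The choices lose a factor $O(\ell^3)$. ∎

Fix a class $\kappa$ and put $\tau=\lfloor\kappa/a_2\rfloor$. The *cell* $D(Y)$ of a tower piece $Y$ is the piece containing it $\log r$ stages earlier. An ancestor of $Y$ is *far* if it was removed from a part of size greater than $\Lambda s$. It is *close* if that part had size at most $\sqrt r\,s$. A *far edge* of $Y$ joins $D(Y)$ to a far ancestor.

Cleanliness gives $|D(Y)|\le a_1rs$, and shows that $Y$ has at most $2a_1\kappa$ ancestors that are not far. The cell has at most $\kappa/\sqrt r$ close ancestors. A part containing a far edge of $Y$ contains $D(Y)$ and has size greater than $\Lambda s$.

Let $F_s$ be the set of far ancestors of the tower pieces of scale $s$. Within a part $Q$, the parts larger than $\Lambda s$ form a tree with at most $|Q|/(\Lambda s)$ leaves. Therefore
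$$|F_s\cap Q|\le16\nu\kappa|Q|/(\Lambda s).\tag{3}$$

**Atoms.** We must protect the larger classes from the construction for class $\kappa$. A tower piece $Y'$ of a larger class lies in a maximal piece $X^*$ with $h(X^*)>\Lambda\kappa$. This piece avoids $W_\kappa$ and has at most $2\Lambda\kappa$ neighbors.

Take $B(\emptyset)$ for the anchor $(X^*,Y')$ in $G$. The maximal sets so obtained are the *$\kappa$-atoms*. By Lemma 4, they are disjoint and nonadjacent. Each atom $A$ has at most $2\Lambda\kappa$ neighbors, and these have a linkage to a $1$-linked set of $G[A]$. An atom is contained in, or disjoint from, each tower piece and each cell of class $\kappa$.

### 4.4. Four constructions inside a piece

In this subsection $X$ is a tower piece of class $\kappa$. The first construction preserves its connectivity using few far edges.

**Lemma 10.** *Let $T_X\subseteq X$ be free of size $\tau$. There are a subgraph $H_X$ of $G[X]$ in which $T_X$ is $O(\ell)$-linked, and a family $\operatorname{Bad}(X)$ of tower pieces of total size $O(\ell)|X|$, with the following property.*

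*Every other tower piece $Y\subsetneq X$ has a set $M_X(Y)\subseteq D(Y)$ of at most $\kappa/\sqrt\Lambda$ vertices such that the big component for $Y$ in $G[D(Y)]-M_X(Y)$ meets no far edge of $Y$ in $H_X$.*

*Proof.* We recurse on *zones* $(R,T)$, starting from $(X,T_X)$. A zone $R$ is connected and has at most $\tau$ neighbors in $X$. Thus $(R,Y)$ is an anchor of order $\lfloor\kappa/30\rfloor$ in $G[R]$ whenever $R$ contains more than half of the tower piece $Y\subseteq X$. The set $T$ is free for one such anchor. We call such a piece $Y\subsetneq X$ *tiny* if its scale is at most $|R|/\Lambda$. There are three cases.

1. *$|T|\le\kappa/\Lambda$.* Play the cut-matching game on a free set of size about $\kappa/30$, answering each bisection by a linkage. In the union of these $O(\nu^2)$ linkages, that set defines an anchor of order $\Omega(\kappa/\nu^2)$. Choose a subset of size $|T|$ that is free for this anchor, and add a linkage from $T$ to it.

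2. *Otherwise, some tiny $Y^*$ has $\rho_{Y^*}(T)\ge|T|/2$.* Keep $G[Y^*\cap R]$, and choose in it a free set of size $|T|$. By Menger's theorem, half of $T$ has a linkage to that set. Keep it, and add a linkage from the rest of $T$ to this half.

3. *Otherwise,* take the maximal sets $R'$ among the sets $B_Y(T)$ with $Y$ tiny. They are disjoint and nonadjacent, and each has fewer than $|T|/2$ neighbors in $R$. Keep all edges of $G[R]$ that avoid them. By Lemma 4(b), add a linkage from the neighbors of each $R'$ to a free set $T'\subseteq R'$. Recurse on $(R',T')$.

The recursion has depth $O(\ell)$. In Cases 1 and 2, $T$ is $O(1)$-linked. In Case 3, route a demand in $G[R]$ with load one, and replace its portion in each $R'$ using the linkage and the recursion. The load grows by one per recursive step.

For each $Y$, let $R$ be the deepest zone containing more than half of it. Declare $Y$ bad if it is not tiny in $R$. These pieces have a single scale for each zone, and total size at most $2|R|$. Also declare $Y$ bad if it lies inside a piece $Y^*$ kept in Case 2. This adds total size at most $2\nu|R|/\Lambda$ for that zone.

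For any other $Y$, the zone $R$ falls under Case 1 or 2. Let $M_X(Y)$ consist of $N(R)\cap D(Y)$ and the ends in $D(Y)$ of the far edges in the linkages of $R$ and of its enclosing zones. This set has the required separating property.

A linkage of a zone $R_1$ has at most $2(|F_s\cap R_1|+\tau)$ far edges at scale $s$. Only zones with $|R_1|\ge\Lambda s$ matter, and a cell contains at most $a_1r$ pieces of scale $s$. By (3),
$$\sum_Y|Y|\,|M_X(Y)|=O(\nu^6\kappa|X|/\Lambda).$$
We can therefore also declare bad all pieces with $|M_X(Y)|>\kappa/\sqrt\Lambda$. ∎

The next two constructions leave many vertices unused.

**Lemma 11.** *Let $W\subseteq X$ with $|W|\ge|X|/a_1^2$. Some subgraph $C_X$ of $G[X]$ misses $\Omega(|W|)$ vertices of $W$ and contains a set $T_X$ of size $\tau$ that is $1$-linked in $C_X$ and free in $X$.*

*Proof.* Let $S$ be a smallest set leaving no component with $3/4$ of $W$, and put $k=|S|$. By Lemma 6, $k=\Omega(\kappa/a_1^2)$, and sets of size $\tau$ that are free for $(X,W)$ are free for $(X,X)$.

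Every $\tau$-subset $T$ of $S$ is free for $(X,W)$. Otherwise, replacing $T$ in $S$ by $N(B(T))$ would give a smaller such set.

Suppose we find a set $R$ containing $\Omega(|W|)$ vertices of $W$ such that $W$ defines an anchor of order $\Omega(k)$ in $X-R$. Then we take $C_X=X-R$ and a free set in it. If $k>|W|/8$, any $\lceil k/4\rceil$ vertices of $W$ serve as $R$.

Otherwise, some union $A$ of components of $X-S$ contains between $1/8$ and $1/2$ of $W$. Let $\gamma>0$ be a small absolute constant, and work in $G[A\cup S]$. While a component contains more than $k/32$ vertices of $S$, try to delete at most $\gamma k$ vertices so that no remaining component contains $3/4$ of those. There are $O(1)$ attempts in all.

If an attempt fails, those vertices of $S$ define an anchor. We then take $C_X=G[A\cup S]$ and a free subset of them. If all attempts succeed, at most $k/16$ vertices have been deleted. Gather the components into $O(1)$ groups, each with at most $k/16$ vertices of $S$. For some group, its intersection $R$ with $A$ contains $\Omega(|W|)$ vertices of $W$. Since $|N(R)\cap X|\le k/8$ and $R$ is not major, this $R$ has the required property. ∎

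**Lemma 12.** *Let $\mathcal Y$ be a family of disjoint expanders of class $\kappa$ in $X$, each of size at most $|X|/\Lambda$, and let $a=\operatorname{poly}(a_2)$. Suppose that integral supplies of total at most $a\kappa$ can be routed to $T_X$ with load $a$. Then they can be routed to $T_X$ with load $\operatorname{poly}(a)$ in a subgraph having at most $|X|/a$ vertices in $\bigcup\mathcal Y$.*

*Proof.* The *cost* of a flow is its total load on $\bigcup\mathcal Y$. Consider a flow of value $F$ and load $c$. Put $\varepsilon=1/(C_0ac)$ for a large constant $C_0$, and $\Gamma_Y=|Y|/(\varepsilon\kappa)$.

Give the vertices capacity $c$. For each $Y$, add a virtual vertex of cost $\Gamma_Y$, joined to and from every vertex of $Y$ by arcs of capacity $c/\Gamma_Y$. By Lemma 6, the virtual flow can be realized inside the pieces with load $O(c\varepsilon)$, hence at total cost at most $|X|/(8a)$.

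Take a minimum-cost flow in this network and decompose it into paths. Call a vertex *tight* if one of its virtual arcs is saturated. The total load on the tight vertices of $Y$ is at most $2\Gamma_Y$ times the flow into its virtual vertex. A path has at most $\Gamma_Y+2$ other vertices in $Y$, since it could otherwise be shortened.

Charge a path $1$ for each non-tight vertex of $Y$ and $\Gamma_Y$ for the virtual vertex. Its charge in $Y$ is at most $4\Gamma_Y$, and the cost of the flow is at most three times the total charge $\chi$. After realization, the cost is thus at most
$$|X|/(8a)+12F|X|/(\varepsilon\kappa).\tag{4}$$

We apply this first to the given flow, for which (4) is too weak. To *open* $Y$ means to let flow end at its virtual vertex, and to let a further $c/\Gamma_Y$ end at each of its vertices.

Suppose $\chi\ge|X|/(24a)$. The paths of charge at least $\chi/(2F)$ carry half of the charge. Call a charged visit on such a path *early* if it begins in the first half of the path's charge. At least $\chi/(8F)$ of charge follows each early visit, because $\max\Gamma_Y\le|X|/(\Lambda\varepsilon\kappa)$.

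Some $Y$ has early charge at least $\chi|Y|/(4|X|)$. Open it, and at each early visit of charge $x$ in $Y$ stop a fraction $x/(4\Gamma_Y)$ of the path. This stops at least $\chi\varepsilon\kappa/(16|X|)$ units, and saves $|X|/\operatorname{poly}(a)$ in cost. After $\operatorname{poly}(a)$ openings, each followed by reoptimization, the realized cost is therefore at most $|X|/(4a)$.

Keep the opened pieces entirely. Their total size is $|X|\operatorname{poly}(a)/\Lambda$. Within each, continue the flow to a free set of size $\lfloor\kappa/24\rfloor$, and round. We obtain an integral flow of load $\operatorname{poly}(a)$ that delivers some amount $b_Y$ to each opened piece and the rest to $T_X$.

Reversing a delivered unit and then following the original flow leads from $Y$ to $T_X$. Select $\lceil\gamma b_Y\rceil$ of these walks for each $Y$. For a suitable $\gamma=1/\operatorname{poly}(a)$, bound (4) replaces them by an integral flow of cost at most $|X|/(4a)$. The free set of $Y$ transfers its $b_Y$ units to this flow, with load $\operatorname{poly}(a)$. ∎

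The last construction attaches the unused vertices without splitting any atom.

**Lemma 13.** *Let $W\subseteq X\setminus T_X$ avoid the atoms and have size at least $|X|/a_2$. There are:*

* *a subgraph $K'$ of $G[X]$ containing $T_X$ and the subgraphs induced by the atoms in $X$;*
* *disjoint rooted trees in the graph obtained from $G[X]$ by contracting the atoms, each with a* location *in $K'$ equal or adjacent to its root;*
* *at least $|W|/4$ tree nodes in $W\setminus V(K')$, the* accesses.

*In $K'$, one can send $\tau/(a_2^4|X|)$ from the location of every access to $T_X$ with load $O(1)$.*

*Proof.* Put $\psi=\tau/|X|$ and $b=a_2^2$. Send $\psi$ from each vertex of $W$ to $T_X$ with load $O(1)$. Contract the atoms and cancel cycles. Call an atom *heavy* if it carries more than $b$ or meets $T_X$.

Stop the flow on reaching $T_X$ or a neighbor of a heavy atom. The confluent flow theorem gives disjoint trees containing at least $|W|/3$ *designated* vertices of $W$, at most $2b/\psi$ per tree. A tree rooted in $T_X$ is located at its root. Any other tree is assigned to a heavy atom adjacent to its root, and is located at the next vertex on the root's path in the linkage of that atom.

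From each heavy atom not meeting $T_X$, send one unit along the acyclic flow until the next heavy atom or a vertex of $T_X$. Ordinary vertices receive load $O(1/b)$, and the other atoms load at most one. Rounding gives internally disjoint paths with $O(|X|/b)$ ordinary vertices. They form a forest on the heavy atoms, whose roots meet $T_X$.

Working upward in this forest, gather the assigned trees into groups spanning edge-disjoint subtrees. Each group has between $b^2/\psi$ and $2b^2/\psi$ designated vertices, except for one smaller group at each root.

Let each full group send one unit to $T_X$, evenly from its designated vertices, along the original flow. This has load $O(1/b^2)$. Rounding gives disjoint paths, one from a designated vertex of each full group, with $O(|X|/b^2)$ vertices in all. Extend each path backward through its tree to the location.

Let $K'$ consist of $T_X$, the atoms, the forest and these extended paths, together with the first linkage edge at each of their vertices that neighbors an atom. It contains only $O(|X|/b)$ designated vertices. The other designated vertices are the accesses.

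At rate $\psi/b^2$, each group supplies at most two units. Route them through its subtree, and then along its path or to its root. The linkages realize the passages through heavy atoms with load $O(1)$. ∎

### 4.5. The ordering

Choose a free set $T_X$ of size $\tau$ in each tower piece, and apply Lemma 10. For a set $I$ of levels, call $Y$ *spoiled* if $Y\in\operatorname{Bad}(X)$ for some $X$ whose level is in $I$.

There is a nonempty set $I$ of at least $L/(8a_2)$ levels such that each has value at most $8a_1\Phi_0$, of which at most $\Phi_0/a_1$ is spoiled. Values here are summed over all classes.

If $L<8$, take $I=\{1\}$. Otherwise, at least half of the levels below $L$ have value at most $8a_1\Phi_0$ and total bad value $O(\ell a_1\Phi_0)$, counted with multiplicity. Select each of them with probability $1/a_2$, and discard those with too much spoiled value.

The pieces at levels in $I$ are *selected*, and those at its last level are *bottoms*. For an unspoiled $Y$, let $M(Y)$ be the union of the sets $M_X(Y)$ over the selected $X$ above it. A bottom $X$ is *dense* if $|W_\kappa\cap X|\ge|X|/a_1^2$. For each dense bottom, replace $T_X$ by the set from Lemma 11.

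**Relays.** Fix a class. A *relay* is a piece that contains a dense bottom, lies in a selected piece of an earlier stage, and whose stage is congruent modulo $m$ to the stages of the cells. In each relay $D$, choose a free set $T'_D$ of size $\lceil k(D)/\Lambda\rceil$, or a single vertex if $k(D)<\Lambda$.

Give each dense bottom $X$ mass $|X|$, spread uniformly on $T_X$. We pass this mass upward by the following flows, where a flow *at rate* $\psi$ sends $\psi$ per unit of mass.

* A relay $D$ collects the mass of its bottoms uniformly on $T'_D$, at rate $\phi(D)/\Lambda$. The mass comes from the sets $T'_{D'}$ of the next relays, or directly from $T_X$ when $D=D(X)$.
* A selected piece $Y$ above the bottoms collects the mass from the next relays uniformly on $T_Y$, at rate $\tau/|Y|$.

Each flow exists with load $O(1)$, by Lemma 6 and passage through uniform distributions. Choose it as in Lemma 7. Rates increase geometrically downward, so concatenation routes the mass in $Y$ to $T_Y$ with load $O(1)$.

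Let $H$ be the union of the supports of these flows, the graphs $H_Y$ for the selected pieces above the bottoms, and the subgraphs induced by bottoms and atoms.

**Claim 2 (Far edges).** *Consider selected pieces $Y$ containing dense bottoms, and sets $U_Y\subseteq D(Y)$ that are disjoint within each class and scale. Suppose that $U_Y$ has at most $\xi\kappa$ neighbors in $H$ that are not far, where $\xi\ge1/a_5$, and let $\lambda\ge1$. Except for a negligible family and an $O(1/\lambda)$ fraction of the value, each $U_Y$ meets at most $\lambda\xi\kappa$ far edges of the flows.*

*Proof.* Fix a scale $s$. The flow of a piece $Q$ can use a far edge of $Y$ only if $|Q|>\Lambda s$. Let $Q'$ be the next relay in $Q$ containing $D(Y)$.

Apply Lemma 7 to the union of those $Q'$ with $|Q'|>\Lambda s$, with $F_s$ removed. By (3), it gives $O(\nu\kappa|Q|/(\Lambda s))$ far edges. Summing over all flows and scales, the pieces receiving more than $\kappa/\sqrt\Lambda$ of these from some flow are negligible.

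For each $Y$, at most two flows have $|Q'|\le\Lambda s$. For such a flow, apply Lemma 7 to the union of the corresponding sets $U_Y$. By cleanliness, $|T'_{Q'}|\le1+a_1\kappa/\Lambda$. We obtain the same bound as before, plus $O(\xi\kappa)$ edges per piece. Markov's inequality concludes. ∎

**Pruning the bottoms.** Call a dense bottom $X$ *good* if it is unspoiled, meets at most $a_2\kappa$ far edges of the flows, and contains at most $\kappa$ vertices of the sets $T_Y$ of higher selected pieces.

The last condition excludes a negligible family, since those pieces are larger by a factor at least $\Lambda^9$. Apply Claim 2 with $U_X=X$. It follows that the good bottoms contain at least half of the weight $\Phi_0$.

We obtain a subgraph $K\subseteq H$ by modifying each good bottom $X$. If $|I|=1$, replace $G[X]$ by $C_X$.

Otherwise, let $X^\circ$ be the big component of $G[X]-M(X)$. The *ports* are the non-far neighbors of $X$ in $H$, the vertices of $M(X)\cap X$, the ends in $X$ of the far flow edges, and the vertices in $X$ of the selected sets $T_Y$. There are $O(a_2\kappa)$ ports. Keep the far edges and all edges avoiding $X^\circ$. Any flow on the remaining edges with demands on the sets $T_Y$ runs between ports.

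Work in $G[X]$ together with its edges in $H$ to the ports. Give vertices capacity one, make the ports sources, and join each vertex of $X$ to a sink with capacity $a_2^2\phi(X)$. Take a minimum cut, with vertex set $P$. Its source side contains $O(|X|/a_2)$ vertices of $X$. Keep the edges within the source side together with $P$.

By maximality and Lemma 6, one unit from each vertex of $P$ can be routed to $T_X$ with load $\operatorname{poly}(a_2)$. We may take this flow integral, with no path passing through a port outside $X$. Keep the first edge of each path starting outside $X$. Apply Lemma 12 to the remaining paths, with the pieces of level $L$ as $\mathcal Y$. Keep the resulting subgraph and $C_X$.

Every demand on $P$ can now be routed through $C_X$, using outside ports only as endpoints. Consequently:

> $(*)$ A flow in $H$ with demands on the selected sets $T_Y$ can be rerouted inside the bottoms to a flow in $K$, multiplying its load by $\operatorname{poly}(a_2)$.

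In both cases, $\Omega(|W_\kappa\cap X|)$ vertices of $W_\kappa\cap X$ remain unused. Apply Lemma 13 to them, and add $K'$ to $K$.

A *candidate* is an unspoiled selected piece $Y$ containing at least $|Y|/a_2$ accesses. At each selected level, the candidates have value $\Omega(\Phi_0)$. Their total value is therefore at least $\Phi/\operatorname{poly}(a_2)$.

In $K[Y]$, the set $T_Y$ is $\operatorname{poly}(a_2)$-linked. The locations of the accesses can be routed to it at rate $\phi(Y)/\operatorname{poly}(a_2)$, with load $\operatorname{poly}(a_2)$. Comparing these flows with a cut gives:

> $(**)$ If $Y$ is a candidate and $|S|\le4\kappa/a_3$, one component of $K[Y]-S$ contains $3/4$ of $T_Y$ and the locations of more than half of the accesses in $Y$.

**Tokens.** For each class, the tokens are the vertices of $K$, located at themselves, and the nodes of the trees of Lemma 13, located with their trees. A vertex of $G$ belongs to at most two tokens of that class.

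The vertices of $K$ are oldest. List the accesses of each tree with ancestors first, and interleave these lists uniformly at random. Discard the tree nodes with no access below them. Insert each other node before its first descendant access, keeping parents older than children.

An ordering of $V$ arranges the tokens by their topmost vertices, with a tree token first in case of a tie.

Let $\sigma$ list the accesses by increasing class, newest first within each class, followed by all other vertices. Tokens of class $\kappa$ contain only vertices with $h(v)\ge\kappa$, so they contain no access of a smaller class. Thus Lemma 9 applies to $\sigma$, and the reverse of $\sigma$ has no inversions.

### 4.6. Lower bound

A candidate $Y$ is *isolated* if, in $H[N[D(Y)]]$, at most $\kappa/a_5$ vertices separate $T_Y$ from the non-far neighbors of $D(Y)$. Otherwise it is *attached*. One type carries half of the value, and we use only that type in all classes.

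We define tests by increasing class and, within a class, by decreasing scale. Each test will have at most $\kappa$ *marks*. The following vertices are *forbidden* for $Y$.

1. The marks of larger-scale tests of its class that lie in the largest part containing $Y$ of size at most $\Lambda s$.
2. For each smaller class $\kappa_0$, the set $N_G(A)$, where $A$ is the $\kappa_0$-atom containing most of $Y$, and the marks of class $\kappa_0$ in $A$.
3. In the isolated case, a further boundary for each $\kappa_0$. Let $U''$ be the big component for $T_Y$ of $A$ minus those marks. The anchor $(U'',T_Y)$ in the graph $K$ of class $\kappa_0$ has order $\lfloor\tau/20\rfloor$ and $|N(U'')|\le3\Lambda\kappa_0$. We forbid the neighbors in that graph of its set $B''(\emptyset)$.
4. The locations of the trees of class $\kappa$ that meet a vertex listed in 2 or 3.

At most $\nu$ tests of class $\kappa_0$ have marks in $A$, so items 2–4 list at most $\kappa/\Lambda^8$ vertices. We skip $Y$ if item 1 lists more than $\kappa/\sqrt\Lambda$ vertices. Distinct scales differ by a factor at least $\Lambda^{10}$, so the skipped pieces are negligible.

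**Isolated candidates.** Keep one in each cell, losing a factor at most $a_1r$. Let $U_Y$ be the set reached from $T_Y$ in $H[D(Y)]$ after deleting its small separator. By Claim 2, for most of the value, $U_Y$ meets at most $\kappa/(2a_4)$ far edges of the flows.

Delete the ends of these edges in $U_Y$, the separator, $M(Y)$ and the forbidden vertices. Let $U$ be the big component for $T_Y$ of what remains of $K[D(Y)]$. It has at most $\beta=\lfloor\kappa/a_4\rfloor$ neighbors in $K$.

By $(**)$, the anchor $(U,T_Y)$ gives a single test of order $\lfloor\kappa/a_3\rfloor$. Its marks are $N_K(U)\cup T_Y$. By Lemma 9, its expected initial value is at least $\kappa|Y|/\ell^{O(1)}$.

**Attached candidates.** Here $T_Y$ has more than $\kappa/a_5$ disjoint paths through $D(Y)$ to non-far ancestors, few of which are close. For some $z=2^is$ with $\sqrt r\,s\le z<\Lambda s$, at least $\theta_0=\kappa/(2a_5\log\Lambda)$ of their ends were removed from parts with size in $(z,2z]$.

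Let $E$ be the largest part containing $Y$ of size at most $2z$. Its subparts larger than $z$ form a chain. Thus all candidates with the same class, scale, $z$ and $E$ draw their ends from a common set $S_E\subseteq V(H)$ of at most $2a_1\kappa$ ancestors.

Among any $\lceil4a_1\kappa/\theta_0\rceil$ of these candidates, two share $\Omega(\theta_0^2/(a_1\kappa))$ ends, by inclusion–exclusion. We call such candidates *partners*.

Those without a partner have value at most $\operatorname{poly}(a_5)\,|S_E|\,z/\sqrt r$ for this $E$. A vertex belongs to only one set $S_E$: the piece from which it was removed has $h$ between $\kappa$ and $8\nu\kappa$, which fixes the class, and the size of its part fixes the scale and $z$. Hence $\sum|S_E|z\le2\Phi$. By the choice of $r$, most of the value has a partner.

Let $Y_1$ be a partner of $Y$. Let $J$ be the subgraph of $K$ induced by their two cells and their shared ends, with the vertices forbidden for $Y$ deleted. The shared paths and $(*)$ give a flow of value $\kappa/\operatorname{poly}(a_5)$ and load $\operatorname{poly}(a_2)$ between the uniform distributions on $T_Y$ and $T_{Y_1}$. So, for some $\theta=\kappa/\operatorname{poly}(a_5)$, no $\theta$ vertices of $J$ separate their big components.

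Put $\lambda=2a_1\kappa/\theta$. Among the subsets of $Y\cap V(J)$ that are major for $T_Y$, choose $U_2$ minimizing
$$|N_J(U_2)\setminus Y|+\lambda\,|N_J(U_2)\cap Y|.$$
The minimum is at most $2a_1\kappa$, so $|N_J(U_2)\cap Y|\le\theta$. By $(**)$, $T_{Y_1}$ defines an anchor in $J-U_2$ and $T_Y$ defines one in $J[U_2]$, both of order $q=\lfloor\theta/(\lambda+3)\rfloor$.

Suppose that nonempty sets $B_1(Z),B_2(Z)$ of these anchors were nonadjacent. By minimality, at most $\lambda q$ neighbors of $U_2$ are not neighbors of $B_2(Z)$. These include all its neighbors in $B_1(Z)$. Together with the boundary of $B_1(Z)$ in $J-U_2$, they would separate the two big components, a contradiction.

We thus have a double test, with marks $N_K(U_2)\cap Y$. Its subgraphs contain at most $2a_1rs$ accesses, so its expected initial value is at least $\kappa|Y|/\ell^{O(1)}$.

Let $\Psi$ be the sum of all the tests. For some outcome of the random interleaving, $\Psi(\sigma)\ge\Phi/\ell^{O(1)}$, while $\Psi$ vanishes on the reverse of $\sigma$.

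It remains to bound the effect of swapping vertices $u,v$. This induces at most four swaps of tokens in each class. We say that a test *counts* the swap if it has a nonzero term.

**Claim 3 (Effectiveness).** *A counted swap is effective.*

*Proof.* By Lemma 8, the two locations lie in a connected subgraph of $K$ containing no location of a token in $Z_a$. The set $Z_a$ includes every vertex of $K$ above the swap. If a swapped token belongs to a tree, then no token of that tree is in $Z_a$. Its ancestors are older than $a$, so none of them lies above the swap. This yields a path from $u$ to $v$ avoiding the vertices above them. ∎

**Claim 4 (One class).** *A swap of tokens changes the tests of one class by $O(1)$ in total.*

*Proof.* For double tests, at most two tests of each scale have one of the locations in their set $U_2$. Suppose a test counts the swap, and consider a piece $Y$ of larger scale. The graph of the first test lies inside $Y$ or is disjoint from it, and it avoids the marks of $Y$. The two locations are therefore both inside or both outside the set $U_2$ of $Y$. Only one scale counts the swap.

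For single tests, the marks ensure that the domains containing both locations are nested as in Lemma 5. Take an outer and an inner one. Whenever the inner test has a nonzero term at an access $a'$, its rank exceeds $2\beta$. Lemma 5 then puts both locations outside the outer set $B(Z_{a'})$. In particular, at most one test has a direct term.

Suppose the outer test has $D_a\ne0$ and the inner one has $D_{a'}\neq0$. Then $a$ is older than $a'$, so both locations lie in the inner set $B'(Z_a+a)$. By Lemma 5, they are both inside or both outside $B(Z_a+a)$. This contradicts Lemma 8. ∎

**Claim 5 (Different classes).** *At most one class counts a swap.*

*Proof.* Suppose the test of $Y$, of class $\kappa$, counts it. Let $\kappa_0<\kappa$, and let $A$ be the $\kappa_0$-atom containing most of $Y$.

For double tests, the path in Claim 3 avoids the vertices forbidden in item 2. It therefore lies in $A$, on one side of every double test of class $\kappa_0$. A swap inside $A$ only exchanges the two tokens that are vertices of $K$, so class $\kappa_0$ does not count it.

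For single tests, items 2–4 place $u$ in $B''(\emptyset)$. Let $Z$ be the set of vertices of $G$ above the swap. We show that $\rho''(Z)>6\Lambda\kappa_0$.

Otherwise, some $C\subseteq A\setminus Z$ is major for $T_Y$ and has at most $8\Lambda\kappa_0$ neighbors in $G$. Delete these neighbors, $u$ and $v$ from the domain $U$ of $Y$, together with the locations of the trees meeting them. The resulting big component lies in $C$ and avoids every location in $Z_a$. Hence $\rho(Z_a)\le\beta+O(\Lambda\kappa_0)<3\beta-1$, contrary to Lemma 8.

Now take any test of class $\kappa_0$. The set $U''$ avoids its marks, so $U''$ is disjoint from its domain or satisfies the hypothesis of Lemma 5. Each of its sets $Z_a$ contains $Z\cap A$. Hence $B''(\emptyset)$, and with it $u$, lies outside $B(Z_a)$. The token of the atom $A$, if there is one, does not move, because $Z$ meets $A$. So this test does not count the swap. ∎

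*Proof of Theorem 1.* By Claims 3–5, an effective swap changes $\Psi$ by $O(1)$, and any other swap leaves it unchanged. By Lemma 2, the search trees of $\sigma$ and of its reverse are at rotation distance at least $\Phi/\ell^{O(1)}$.

Recall that $\operatorname{sc}(G)\le2\Phi$ and $\ell=O(\log\log n)$. The excluded case $\Phi<16a_7\nu n$ is absorbed by the additive term. Lemma 1 gives the upper bound. ∎

## References

[B] B. A. Berendsohn. The diameter of caterpillar associahedra. *SWAT*, 2022.

[CC] M. Charikar and V. Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. *SODA*, 2017.

[CD] M. Carr and S. L. Devadoss. Coxeter complexes and graph-associahedra. *Topology Appl.* 153, 2006.

[CK] J. Chen, R. D. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram and A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *J. ACM* 54, 2007.

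[CLP] J. Cardinal, S. Langerman and P. Pérez-Lantero. On the diameter of tree associahedra. *Electron. J. Combin.* 25(4), P4.18, 2018.

[CPV] J. Cardinal, L. Pournin and M. Valencia-Pabon. Diameter estimates for graph associahedra. *Ann. Comb.* 26, 2022.

[H] S. Høgemo, B. Bergougnoux, U. Brandes, C. Paul and J. A. Telle. On Dasgupta's hierarchical clustering objective and its relation to other graph parameters. *FCT*, 2021.

[KRV] R. Khandekar, S. Rao and U. Vazirani. Graph partitioning using single commodity flows. *J. ACM* 56, 2009.

[MP] T. Manneville and V. Pilaud. Graph properties of graph associahedra. *Sém. Lothar. Combin.* 73, 2015.

[P] L. Pournin. The diameter of associahedra. *Adv. Math.* 259, 2014.

[RS] N. Robertson and P. D. Seymour. Graph minors X: Obstructions to tree-decomposition. *J. Combin. Theory Ser. B* 52, 1991.

[STT] D. D. Sleator, R. E. Tarjan and W. P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. *J. Amer. Math. Soc.* 1, 1988.

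[W] R. Wilber. Lower bounds for accessing binary search trees with rotations. *SIAM J. Comput.* 18, 1989.
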